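\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\G}{\Gamma}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\varepsilon}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\EI}{\mathcal{EI}}
\newcommand{\frake}{\mathfrak{e}}
\newcommand{\kzxz}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
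\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title[Theta liftings and means of harmonic functions]
{Theta liftings and means of harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruinier, Funke and Imamo\u{g}lu showed that the CM values and the
regularized geodesic periods of a harmonic weak Maass form of weight $0$ are
Fourier coefficients of a modular form of weight $1/2$. We give a short proof
of their theorem, for every congruence subgroup, including the coefficients of
square index and allowing arbitrary constant terms. It uses their theta lift,
but no Green function, no Stokes theorem and no analytic continuation. The
point is that the integral of a harmonic function along the curves equidistant
from a geodesic is an affine function of an angle. This remains true for an
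infinite geodesic once the poles at its two ends have been subtracted.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent{\it CM values and cycle integrals}.
Let $p$ be $1$ or a prime, and let $\G^*\subset\PSL_2(\R)$ be generated by
$\G_0(p)$ and the Fricke involution. For $d\neq0$ write $\calQ_{d,p}$ for the
set of integral binary quadratic forms $Q=[a,b,c]$ of discriminant $d$ with
$p\mid a$, and with $a>0$ if $d<0$. Such a form determines a point $z_Q$ of
the upper half plane $\h$ if $d<0$, and a geodesic $c_Q$ if $d>0$. The traces
of a weakly holomorphic modular function $f$ for $\G^*$ are
\begin{equation}\label{intro-tr}
\tr_d(f)=\sum_{Q\in\G^*\bs\calQ_{d,p}}
\begin{cases}
f(z_Q)/|\G^*_Q| & \text{if $d<0$},\\[1ex]
\frac1{2\pi\sqrt d}\int_{\G^*_Q\bs c_Q}f\,ds & \text{if $d>0$},
\end{cases}
\end{equation}
where $ds$ is hyperbolic arc length. Zagier \cite{ZagierTr} proved that the
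traces of negative index of $j_1=j-744$ are coefficients of a form of weight
$3/2$, and Bruinier and Funke \cite{BF} extended this to all levels. For
$p=1$, Duke, Imamo\u{g}lu and T\'oth \cite{DIT} found a form of weight $1/2$
whose coefficients of non-square index are the traces of both signs.

\medskip
\noindent{\it Infinite geodesics}.
If $d$ is a square, then $c_Q$ joins two cusps and the integral in
\eqref{intro-tr} diverges. Bruinier, Funke and Imamo\u{g}lu \cite{BFI}
regularized it term by term with exponential integrals, and proved that this
gives the missing coefficients. Andersen \cite{An} later described the same
coefficients for $p=1$ by convergent integrals. At each end of $c_Q$ he
subtracts $e(nz)-e(n\bar z)$ from $f$ for each polar term
$e(nz)=e^{2\pi inz}$. For $j_1$ and the imaginary axis this gives
\[
\int_0^\infty\big(j_1(iy)-2\sinh(2\pi y)-2\sinh(2\pi/y)\big)\frac{dy}{y}.
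\]
The two recipes agree (Lemma~\ref{l:period}), and we use them to define
$\tr_d(f)$ for square $d$. We also put
$\tr_0(f)=-\frac1{2\pi}\int^{reg}_{\G^*\bs\h}f\,\frac{dx\,dy}{y^2}$, a limit
over truncated fundamental domains.

\medskip
\noindent{\it The main result}.
Our purpose is a simple proof of the main theorem of \cite{BFI}, which is
Theorem~\ref{th:main} below. Here is a special case, with $\tau=u+iv\in\h$ and
$q=e(\tau)$.

\begin{theorem}[Bruinier, Funke, Imamo\u{g}lu]\label{th:intro}
If $f=\sum a(n)e(nz)$ is a weakly holomorphic modular function for $\G^*$ and
$a(0)=0$, then
\begin{multline*}
-2\sqrt v\,\tr_0(f)
+\sum_{d<0}\tr_d(f)\frac{\erfc(2\sqrt{\pi|d|v})}{\sqrt{|d|}}\,q^d
+\sum_{d>0}\tr_d(f)\,q^d\\
+4\sum_{k>0}\sum_{n<0}k\,a(kn)
\Big(\int_0^{\sqrt v}e^{4\pi k^2w^2}dw\Big)q^{k^2}
\end{multline*}
is a harmonic weak Maass form of weight $1/2$ on $\G_0(4p)$.
\end{theorem}

\noindent{\it The method}.
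As in \cite{BFI}, the series is the regularized integral of $f$ against the
Siegel theta function, so the whole problem is to compute Fourier
coefficients. In \cite{BFI} this is done by constructing a Green function for
the Gaussian and proving current equations for it. For square index, Stokes'
theorem leaves boundary terms at the cusps. These are evaluated by Poisson
summation and the continuation of Hurwitz zeta functions, and then matched
with a second formula for the period in terms of the digamma function.

We unfold the integral instead. Move the geodesic to the imaginary axis. The
Gaussian then depends only on $\arg z$ and is symmetric about $\pi/2$. The
integral of a harmonic function against $d|z|/|z|$ along a ray from $0$ is an
affine function of $\arg z$. Its Gaussian average is therefore its value at
$\pi/2$, which is the period. For an infinite geodesic the integrals of $f$
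along the rays diverge. But Andersen's modification of $f$, although no longer
modular, is harmonic on all of $\h$, and the argument needs nothing more. The
subtracted terms are integrated by the Fourier transform of the Gaussian, and
they give the last sum in Theorem~\ref{th:intro}. Constant terms of $f$
contribute the length of a truncated ray. This computation is
Proposition~\ref{p:split}. Apart from textbook facts, the only result we
assume is the transformation law of the Siegel theta function.

\medskip
\noindent{\it Earlier work}.
The theorem, the lift and its regularization are those of \cite{BFI}. For cusp
forms, unfolding and averaging over the stabilizer go back to Maass
\cite{Maass} and Katok and Sarnak \cite{KS}. The subtracted terms are
Andersen's, and he remarks that his value for $\tr_1(j_1)$ agrees with that of
\cite{BFI}. His proof is for level one and rests on the Poincar\'e series and
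Kloosterman sum identities of \cite{DIT}. Ahlgren, Andersen and Samart
\cite{AAS} apply that method to a function of level $6$ with non-zero constant
term. Alfes-Neumann and Schwagenscheidt \cite{ANS} carry the Green function
method to higher weight, and Li and Zemel \cite{LZ} compute the lifts of
nearly holomorphic forms. Our unfolding of a truncated integral is in the
spirit of Zagier's \cite{ZagierRS}. What we add is the direct evaluation of
the divergent orbital integrals.

\section{The quadratic space and weak Maass forms}

We keep most of the notation of \cite{BFI}. Numbered references to that paper
are to its arXiv version of December 2011.

\subsection{The modular curve and its cusps}
Fix a positive integer $N$. Let $V$ be the space of rational matrices
$X=\kzxz{x_1}{x_2}{x_3}{-x_1}$, with $Q(X)=-N\det X$ and $(X,Y)=N\tr(XY)$. It
has signature $(2,1)$, and $\SL_2$ acts on it by $g.X=gXg^{-1}$. For
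$z=x+iy\in\h$ put $X(z)=\frac1{\sqrt Ny}\kzxz{-x}{|z|^2}{-1}{x}$. Then
$g.X(z)=X(gz)$ and
\begin{equation}\label{XXz}
(X,X(z))=\frac{\sqrt N}{y}\big(x_3|z|^2-2x_1x-x_2\big).
\end{equation}
Let $L\subset V$ be an even lattice with dual $L'$, and let
$\G\subset\SL_2(\Q)$ be a congruence subgroup preserving each coset
$h\in L'/L$. A bar denotes the image in $\PSL_2$, and a subscript denotes a
stabilizer. We put $M=\G\bs\h$, $d\mu=y^{-2}dx\,dy$ and
$L_{m,h}=\{X\in L+h;\ Q(X)=m\}$. For $m\ne0$ the set $\G\bs L_{m,h}$ is
finite.

The cusps of $M$ are the $\G$-orbits on the set $\Iso(V)$ of isotropic lines.
For each $\ell\in\Iso(V)$ choose $\sigma_\ell$ such that
$u_\ell=\sigma_\ell.\kzxz0100$ spans $\ell$. We take
$\sigma_\ell\in\SL_2(\Z)$ for one line in each orbit, and elements of
$\G\sigma_\ell$ for the other lines of that orbit. The group
$\sigma_\ell^{-1}\bar\G_\ell\sigma_\ell$ is generated by a translation
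$z\mapsto z+\alpha_\ell$, and $L\cap\ell=\Z\beta_\ell u_\ell$, with
$\alpha_\ell,\beta_\ell>0$. Put $\eps_\ell=\alpha_\ell/\beta_\ell$ and
$y_\ell(z)=\Im(\sigma_\ell^{-1}z)$. The horoballs $y_\ell>T$ are permuted by
$\G$, and we always take $T$ so large that they are pairwise disjoint.
Removing their images from $M$ leaves a compact set $M_T$.

Let $b_\ell(m,h)$ be the number of classes modulo $L\cap\ell$ in
$L_{m,h}\cap\ell^\perp$. It is at most $2$, and it vanishes unless $m/N$ is a
square. The series
\[
\theta_{\ell,h}(\tau)=\sum_{m\ge0}b_\ell(m,h)e(m\tau)
\]
are the components of the unary theta function $\tilde\Theta_{K_\ell}$ of
\cite{BFI}.

\subsection{Weak Maass forms}
We write $A_{1/2,L}$ for the space of smooth functions
$\sum_hF_h\frake_h:\h\to\C[L'/L]$ which transform with weight $1/2$ under the
Weil representation $\rho_L$ of $\Mp_2(\Z)$, see \cite[Section~4]{Bo}. Such a
function is a harmonic weak Maass form if it is $O(e^{Cv})$ as $v\to\infty$
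and is annihilated by
\[
\Delta_\tau=-v^2(\partial_u^2+\partial_v^2)
+\tfrac{iv}2(\partial_u+i\partial_v).
\]
The letter $C$ denotes a positive constant which may change from line to line.

Throughout, $f$ belongs to $H_0^+(\G)$. This means that $f$ is a
$\G$-invariant harmonic function on $\h$, and that
$f_\ell(z)=f(\sigma_\ell z)$ has an expansion
\[
f_\ell(z)=\sum_{n\gg-\infty}a^+_\ell(n)e(nz)+f_\ell^-(z),\qquad
f_\ell^-(z)=\sum_{n<0}a_\ell^-(n)e(n\bar z),
\]
with $n\in\alpha_\ell^{-1}\Z$, for every $\ell$. In particular
\begin{equation}\label{horo}
\int_0^{\alpha_\ell}f_\ell(x+iy)\,dx=\alpha_\ell\,a_\ell^+(0)
\qquad\text{for all $y>0$}.
\end{equation}
Following \cite{An}, we attach to the pole at $\ell$ the finite sum
\[
p_\ell(z)=\sum_{n<0}a_\ell^+(n)\big(e(nz)-e(n\bar z)\big)
=2\sum_{n<0}a_\ell^+(n)\sinh(2\pi|n|y)\,e(nx).
\]
It is harmonic, and on all of $\h$ we have
\begin{equation}\label{bounds}
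p_\ell(z)=O(ye^{Cy}),\qquad
f_\ell(z)-p_\ell(z)-a_\ell^+(0)=O(y^{-1}e^{C/y}).
\end{equation}
Only the second bound for $y\le1$ needs an argument. The functions
$f\circ\sigma$ with $\sigma\in\SL_2(\Z)$ are finite in number, and each is
$O(e^{Cy})$ on the standard fundamental domain. A point of height $y\le1$ is
$\SL_2(\Z)$-equivalent to a point of that domain of height at most $1/y$. So
$f_\ell(z)=O(e^{C/y})$ for $y\le1$.

\section{Cycles and traces}

\subsection{Heegner points and the average value}
If $Q(X)=m<0$, then $\bar\G_X$ is finite and $X\in\R X(z_X)$ for a unique
$z_X\in\h$. The traces of index $m<0$ and of index $0$ are
\[
\tr_{m,h}(f)=\sum_{X\in\G\bs L_{m,h}}\frac{f(z_X)}{|\bar\G_X|},\qquad
\tr_{0,h}(f)=-\frac{\delta_{h,0}}{2\pi}\lim_{T\to\infty}\int_{M_T}f\,d\mu .
\]
The limit exists by \eqref{horo}.

\subsection{Geodesics}
Let $Q(X)=m>0$. Choose $g\in\SL_2(\R)$ with
$g^{-1}.X=\sqrt{m/N}\kzxz100{-1}$, and define coordinates $(s,t)\in\R^2$ on
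$\h$ by
\[
g^{-1}z=e^s\frac{t+i}{\sqrt{1+t^2}} .
\]
They are unique up to translation in $s$, and these translations are
isometries. The function $s-i\arctan t=\log(g^{-1}z)-\pi i/2$ is a holomorphic
coordinate. Using \eqref{XXz} we find
\begin{equation}\label{st}
d\mu=ds\,dt,\qquad (X,X(z))^2=4mt^2 .
\end{equation}
The geodesic $c_X$ is the line $t=0$, with the measure $dz_X=ds/\sqrt m$. If
$m/N$ is not a square, then $X^\perp$ contains no rational isotropic line, and
$\bar\G_X$ is generated by a non-zero translation in $s$. In this case
\begin{equation}\label{trace+}
\tr_{m,h}(f)=\frac1{2\pi}\sum_{X\in\G\bs L_{m,h}}\int_{\G_X\bs c_X}f\,dz_X .
\end{equation}

\subsection{Infinite geodesics}\label{s:infinite}
Now let $m/N>0$ be a square. Then $\bar\G_X$ is trivial, and $X^\perp$
contains two isotropic lines $\ell_\pm$, the ends $s\to\pm\infty$ of $c_X$. We
abbreviate
\[
z_\pm=\sigma_{\ell_\pm}^{-1}z,\qquad y_\pm=\Im z_\pm,\qquad
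A_\pm=a^+_{\ell_\pm}(0).
\]
In the coordinate $z_\pm$ the geodesic is a vertical line $\Re z_\pm=r_\pm$.
The isometry taking $z_+-r_+$ to $z_--r_-$ exchanges $0$ and $\infty$, so
$(z_+-r_+)(z_--r_-)=-c^2$ for some $c>0$. After a translation in $s$ we have
\begin{equation}\label{ypm}
z_\pm=r_\pm+y_\pm(i\pm t),\qquad y_\pm=\frac{ce^{\pm s}}{\sqrt{1+t^2}} .
\end{equation}

\begin{definition}[{\cite[Definition 3.1]{BFI}}]\label{d:period}
Take a point of $c_X$, and let $c_\pm$ be the values of $y_\pm$ there. With
$\EI(w)=\int_w^\infty e^{-\xi}\frac{d\xi}\xi$, a principal value for $w<0$,
put
\begin{multline*}
\sqrt m\int^{reg}_{c_X}f\,dz_X=\sum_\pm\Big[-A_\pm\log c_\pm
+\sum_{n\ne0}a^+_{\ell_\pm}(n)e(nr_\pm)\EI(2\pi nc_\pm)\\
+\int_{c_\pm}^\infty f^-_{\ell_\pm}(r_\pm+iy)\frac{dy}y\Big].
\end{multline*}
The trace $\tr_{m,h}(f)$ is given by \eqref{trace+} with these periods. The
complementary trace is
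\[
\tr^c_{m,h}(f)=\sum_{X\in\G\bs L_{m,h}}\sum_\pm\sum_{n<0}
a^+_{\ell_\pm}(n)e(nr_\pm).
\]
We set $\tr^c_{m,h}(f)=0$ if $m/N$ is not a square.
\end{definition}

The derivative of each bracket with respect to $\log c_\pm$ is the value of
$-f$ at the chosen point. As $c_+c_-=c^2$, the period is independent of that
point. Nothing changes if $\sigma_{\ell_\pm}$ is multiplied on the right by a
translation, so the summands depend only on the $\G$-orbit of $X$.

\begin{lemma}\label{l:period}
The harmonic function $f_X(z)=f(z)-p_{\ell_+}(z_+)-p_{\ell_-}(z_-)$ satisfies
\begin{equation}\label{decay}
f_X(s,t)=A_\pm+O(e^{C|t|-|s|})\qquad\text{for $\pm s\ge0$}.
\end{equation}
If we put
\[
J(t)=\int_0^\infty(f_X(s,t)-A_+)\,ds+\int_{-\infty}^0(f_X(s,t)-A_-)\,ds,
\]
then
\begin{equation}\label{J0}
\sqrt m\int^{reg}_{c_X}f\,dz_X=J(0)-(A_++A_-)\log c .
\end{equation}
\end{lemma}

\begin{proof}
For $s\ge0$ we have $1/y_+\le e^{-s}(1+|t|)/c$ and $y_-\le ce^{-s}$. Apply the
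second bound of \eqref{bounds} at $\ell_+$ and the first at $\ell_-$. This
gives \eqref{decay} for $s\geq0$, and the case $s\le0$ is symmetric.

In Definition~\ref{d:period} take $c_\pm=c$. For $n<0$, folding the interval
$[2\pi nc,2\pi|n|c]$ at $0$ gives
\[
\EI(2\pi nc)=\int_c^\infty e^{-2\pi|n|y}\frac{dy}y
-\int_0^c2\sinh(2\pi|n|y)\frac{dy}y .
\]
So the bracket belonging to $\ell_\pm$ equals
\[
-A_\pm\log c
+\int_c^\infty(f_{\ell_\pm}-p_{\ell_\pm}-A_\pm)(r_\pm+iy)\frac{dy}y
-\int_0^cp_{\ell_\pm}(r_\pm+iy)\frac{dy}y .
\]
The first integral runs over the half $\pm s\ge0$ of $c_X$, and the second
over the other half. Adding the two brackets gives \eqref{J0}.
\end{proof}

The constant terms of $f$ will enter through the series
\begin{equation}\label{vartheta}
\vartheta_h(\tau)=\frac1{\sqrt N}\sum_{\ell\in\G\bs\Iso(V)}
a_\ell^+(0)\,\eps_\ell\,\theta_{\ell,h}(\tau)=:\sum_{m\ge0}B(m,h)e(m\tau).
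\end{equation}
The next lemma is known (\cite[Lemma~3.7]{Fu}, \cite[Proposition~4.7]{BF}),
but we include the proof.

\begin{lemma}\label{l:count}
If $m/N>0$ is a square, then
$\sum_{X\in\G\bs L_{m,h}}(A_++A_-)=2\sqrt m\,B(m,h)$. Moreover,
$\tr^c_{m,h}(f)=0$ for all large $m$.
\end{lemma}

\begin{proof}
Both sums run over the $\G$-orbits of pairs $(X,\ell)$ with $X\in L_{m,h}$ and
$\ell\perp X$. Fix $\ell$ and one of the $b_\ell(m,h)$ classes of such $X$
modulo $L\cap\ell$. In this class
$\sigma_\ell^{-1}.X=\pm\sqrt{m/N}\kzxz1{-2r}0{-1}$ with a fixed sign, and the
real part $r$ of the geodesic runs through a coset of $(\alpha_\ell/\nu)\Z$,
where $\nu=2\eps_\ell\sqrt{m/N}$. The group $\G_\ell$ preserves the class and
translates $r$ by $\alpha_\ell\Z$. So there are $\nu$ orbits, which proves the
first claim. The sum of $e(nr)$ over these orbits vanishes if
$0<|n|\alpha_\ell<\nu$, which proves the second.
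\end{proof}

\section{The main result}

Let $\gamma$ be Euler's constant and $\psi$ the digamma function, with the
convention $\psi(0)=-\gamma$. Put
$\erfc(\xi)=\frac2{\sqrt\pi}\int_\xi^\infty e^{-w^2}dw$ and
\[
\calF(\xi)=\log\xi-\sqrt\pi\int_0^\xi e^{w^2}\erfc(w)\,dw
+\log2+\tfrac12\gamma .
\]
If $\ell$ meets $L+h$, then $b_\ell(0,h)=1$, and we define
$\kappa_\ell\in[0,1)$ by $\ell\cap(L+h)=(\Z+\kappa_\ell)\beta_\ell u_\ell$.
Otherwise $b_\ell(0,h)=0$, and the term with $\kappa_\ell$ below is absent.

\begin{theorem}[{\cite[Theorem 4.1]{BFI}}]\label{th:main}
For $f\in H_0^+(\G)$ and $h\in L'/L$ let
\begin{align*}
H_h(\tau,f)={}&-2\sqrt v\,\tr_{0,h}(f)
+\sum_{m<0}\tr_{m,h}(f)\frac{\erfc(2\sqrt{\pi|m|v})}{2\sqrt{|m|}}e(m\tau)\\
&+\sum_{m>0}\tr_{m,h}(f)e(m\tau)
+2\sum_{m>0}\tr^c_{m,h}(f)
\Big(\int_0^{\sqrt v}e^{4\pi mw^2}dw\Big)e(m\tau)\\
&-\frac1{\pi\sqrt N}\sum_{\ell\in\G\bs\Iso(V)}a_\ell^+(0)\,\eps_\ell
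\bigg[\sum_{m>0}b_\ell(m,h)\calF(2\sqrt{\pi mv})e(m\tau)\\
&\qquad+\frac{b_\ell(0,h)}2\Big(\log(4\pi N\beta_\ell^2v)+\gamma
+\psi(\kappa_\ell)+\psi(1-\kappa_\ell)\Big)\bigg].
\end{align*}
These series converge absolutely. The function
$H=\sum_hH_h(\cdot,f)\frake_h$ lies in $A_{1/2,L}$, is $O(e^{Cv})$ as
$v\to\infty$, and satisfies
\begin{equation}\label{Laplace}
\Delta_\tau H_h(\tau,f)=-\sum_{\ell\in\G\bs\Iso(V)}
\frac{a_\ell^+(0)\,\eps_\ell}{4\pi\sqrt N}\,\theta_{\ell,h}(\tau).
\end{equation}
In particular, $H$ is a harmonic weak Maass form of weight $1/2$ for $\rho_L$
if all $a^+_\ell(0)$ vanish.
\end{theorem}

The proof occupies Sections~\ref{s:lift} to \ref{s:Fourier}.

\begin{remark}
We have corrected four misprints of the arXiv version of \cite{BFI}, none of
which matters if all $a_\ell^+(0)$ vanish. There the constant in $\calF$ is
$\frac12\log2+\frac14\gamma$. The factor $b_\ell(0,h)$ and the factor $N$ in
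the logarithm are omitted. Finally, $A_\pm\log c_\pm$ has a plus sign in
Definition~3.1, although the proof of Theorem~3.2 there has the minus sign.
That the case $f=1$ contains misprints was noted in \cite{AAS}.
\end{remark}

\begin{example}\label{ex:p}
To obtain Theorem~\ref{th:intro}, take $N=p$, $\G=\G_0(p)$ and
$L=\{\kzxz b{c/p}a{-b};\ a,b,c\in\Z\}$. The map
$[a,b,c]\mapsto\frac1p\kzxz{b/2}c{-a}{-b/2}$ identifies the forms with
$p\mid a$ with $L'$, and $m=d/4p$. Let $\iota=[\G^*:\bar\G]$. Then
$\sum_h\tr_{m,h}(f)$ is $\tr_d(f)$ times $2\iota$, $\iota$ or $2\iota\sqrt p$,
according as $d<0$, $d=0$ or $d>0$. For $d=k^2$, the forms $\pm[0,k,c]$ with
$c$ modulo $k$ represent the vectors orthogonal to the cusp $\infty$, and
$\G^*$ permutes the $\iota$ cusps transitively. Hence
$\sum_h\tr^c_{m,h}(f)=2\iota k\sum_{n<0}a(kn)$. So the series in
Theorem~\ref{th:intro} is $(2\iota\sqrt p)^{-1}\sum_hH_h(4p\tau,f)$. The usual
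passage $F\mapsto\sum_hF_h(4p\tau)$ takes forms for $\rho_L$ to scalar valued
forms on $\G_0(4p)$, see \cite[\S5]{EZ}. (The factor $k$ is missing in
\cite[Theorem~1.2]{BFI}.)
\end{example}

\begin{example}
For $f=1$ we get \cite[Theorem~4.2]{BFI}. Here $J=0$, so the regularized
length of an infinite geodesic is $-2\log c$. For the lattice of
Example~\ref{ex:p} with $p=1$, the number $1/c$ is the denominator of $r_+$,
and $\frac12\sum_hH_h(4\tau,1)$ is the series in \cite[Theorem~1]{AAS}. The
special function used there and in \cite{DIT} is
$\alpha(y)=-\calF(\sqrt{\pi y})/2\pi$, by Lemma~\ref{l:F}.
\end{example}

\section{The regularized theta lift}\label{s:lift}

\subsection{The theta kernel}
The Siegel theta function has the components
\[
\theta_h(\tau,z)=\sum_{X\in L+h}\varphi_0(X,\tau,z),\qquad
\varphi_0(X,\tau,z)=\sqrt v\,e^{-\pi v(X,X(z))^2}e(Q(X)\tau).
\]
They are $\G$-invariant in $z$. We use the classical fact that
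$\sum_h\theta_h(\cdot,z)\frake_h$ lies in $A_{1/2,L}$ for every $z$, see
\cite[Theorem~4.1]{Bo}. The behavior at the cusps is also well known
\cite[Theorem~5.2]{Bo}, and is quickly derived.

\begin{lemma}\label{l:growth}
Let $\tau$ and $x$ stay in compact sets. There is a $\delta>0$ such that, as
$y\to\infty$,
\begin{gather}
\sum_{X\in L+h,\ X\not\perp\ell}|\varphi_0(X,\tau,\sigma_\ell z)|
=O(e^{-\delta y^2}),\label{growth1}\\
\theta_h(\tau,\sigma_\ell z)
=\frac y{\sqrt N\beta_\ell}\,\theta_{\ell,h}(\tau)+O(e^{-\delta y^2}).
\label{growth2}
\end{gather}
The second formula may be differentiated any number of times in $u$ and $v$.
\end{lemma}

\begin{proof}
The entries $x_1,x_2,x_3$ of $\sigma_\ell^{-1}.X$ have bounded denominators,
and $X\perp\ell$ means $x_3=0$. With $x_2'=x_2+2x_1x-x_3x^2$, formula
\eqref{XXz} gives
\[
|\varphi_0(X,\tau,\sigma_\ell z)|=\sqrt v\,
\exp\Big(-\pi Nv\big(2(x_1-x_3x)^2+(x_2'/y)^2+(x_3y)^2\big)\Big).
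\]
Summing over $x_2$, then over $x_1$, and then over $x_3\ne0$ proves
\eqref{growth1}. The vectors with $x_3=0$ fall into classes modulo
$L\cap\ell$, which are distinguished by $x_1$. By Poisson summation the class
of $X$ contributes
\[
\frac y{\sqrt N\beta_\ell}\,e(Nx_1^2\tau)\sum_{k\in\Z}
e(kx_2'/\beta_\ell)\exp\Big(-\frac{\pi k^2y^2}{N\beta_\ell^2v}\Big).
\]
The terms $k=0$ give the main term of \eqref{growth2}, and the others go into
the error. Differentiation only introduces factors of polynomial growth in
$x_1,x_2,x_3,k,y$.
\end{proof}

With $\vartheta_h$ as in \eqref{vartheta}, the regularized lift of $f$ is
\begin{equation}\label{lift}
I_h(\tau)=\lim_{T\to\infty}\Big[\int_{M_T}f(z)\theta_h(\tau,z)\,d\mu(z)
-\vartheta_h(\tau)\log T\Big].
\end{equation}
By \eqref{horo}, the main terms of \eqref{growth2} contribute exactly
$\vartheta_h\log(T'/T)$ to the integral over $M_{T'}\setminus M_T$. The error
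terms are integrable against $f_\ell=O(e^{Cy})$. So the limit exists locally
uniformly in $\tau$, with all derivatives. Dividing \eqref{growth2} by $y$ and
letting $y\to\infty$ shows that $\sum_h\theta_{\ell,h}\frake_h\in A_{1/2,L}$.
Hence the bracket in \eqref{lift} is modular for each $T$, and
\begin{equation}\label{modular}
\sum_hI_h\frake_h\in A_{1/2,L}.
\end{equation}

\subsection{Unfolding}
We cut off the term of $X$ only at the cusps orthogonal to $X$. Put
\begin{gather*}
D_{X,T}=\{z\in\h;\ y_\ell(z)\le T
\text{ for all $\ell\in\Iso(V)$ with $\ell\perp X$}\},\\
\Phi_T(X)=\sqrt v\int_{\G_X\bs D_{X,T}}f(z)\,e^{-\pi v(X,X(z))^2}d\mu(z).
\end{gather*}

\begin{proposition}\label{p:unfold}
The integrals $\Phi_T(X)$ converge absolutely. We have
$I_h(\tau)=\sum_{m\in\Z+Q(h)}I_{m,h}(v)e(m\tau)$ with
\[
I_{m,h}(v)=\lim_{T\to\infty}
\Big[\sum_{X\in\G\bs L_{m,h}}\Phi_T(X)-B(m,h)\log T\Big].
\]
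\end{proposition}

\begin{proof}
Let $\theta_h^T(\tau,z)$ be the sum of $\varphi_0(X,\tau,z)$ over those
$X\in L+h$ for which $z\in D_{X,T}$. This function is $\G$-invariant. It
equals $\theta_h$ on $M_T$, and on the horoball $y_\ell>T$ it consists of the
terms with $X\not\perp\ell$. By \eqref{growth1}, the integral of $f\theta_h^T$
over $M$ converges even with absolute values inside the sum, so it can be
unfolded. The part outside $M_T$ tends to $0$. Thus, uniformly in $u$,
\[
\int_{M_T}f\theta_h\,d\mu+o(1)=\int_Mf\theta_h^T\,d\mu
=\sum_{X\in\G\bs(L+h)}\Phi_T(X)\,e(Q(X)\tau).
\]
Insert this in \eqref{lift} and take Fourier coefficients in $u$.
\end{proof}

\section{The orbital integrals}

We now compute $\Phi_T(X)$ for $X\neq0$, writing $m=Q(X)$. In the first two
cases no cusp is orthogonal to $X$, so $D_{X,T}=\h$.

\subsection{The elliptic case}
Let $m<0$, and let $\varrho$ be the distance from $z$ to $z_X$. Moving $z_X$
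to $i$ in \eqref{XXz}, we see that $(X,X(z))^2=4|m|\cosh^2\varrho$. The mean
of $f$ over each hyperbolic circle about $z_X$ is $f(z_X)$. Hence
\begin{equation}\label{elliptic}
\begin{split}
\Phi_T(X)&=\frac{2\pi\sqrt v\,f(z_X)}{|\bar\G_X|}
\int_0^\infty e^{-4\pi|m|v\cosh^2\varrho}\sinh\varrho\,d\varrho\\
&=\pi\,\frac{f(z_X)}{|\bar\G_X|}\,
\frac{\erfc(2\sqrt{\pi|m|v})}{2\sqrt{|m|}} .
\end{split}
\end{equation}

\subsection{The non-split hyperbolic case}
Both hyperbolic cases rest on the following observation.

\begin{lemma}\label{l:mean}
Let $m>0$. If a harmonic function $J$ on $\h$ depends only on $t$, then
\[
\sqrt v\int_\R J(t)\,e^{-4\pi mvt^2}dt=\frac{J(0)}{2\sqrt m}.
\]
\end{lemma}

\begin{proof}
Since $s-i\arctan t$ is a holomorphic coordinate, $J(t)-J(0)$ is a multiple of
the odd function $\arctan t$.
\end{proof}

Suppose that $m/N>0$ is not a square, and let $s\mapsto s+\lambda$ with
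$\lambda>0$ generate $\bar\G_X$. The function $\int_0^\lambda f(s+s',t)\,ds'$
is harmonic and independent of $s$. So \eqref{st} and Lemma~\ref{l:mean} give
\begin{equation}\label{closed}
\Phi_T(X)=\frac1{2\sqrt m}\int_0^\lambda f(s,0)\,ds
=\frac12\int_{\G_X\bs c_X}f\,dz_X .
\end{equation}

\subsection{The split hyperbolic case}
We first write $\calF$ as a Gaussian integral. Differentiating Euler's
integral for the gamma function gives
\begin{equation}\label{logmoment}
\frac2{\sqrt\pi}\int_0^\infty e^{-w^2}\log w\,dw
=\tfrac12\psi(\tfrac12)=-\log2-\tfrac12\gamma .
\end{equation}

\begin{lemma}\label{l:F}
For $\xi>0$ we have
$\calF(\xi)=-\frac1{\sqrt\pi}\int_0^\infty\log(1+w^2/\xi^2)\,e^{-w^2}dw$.
\end{lemma}

\begin{proof}
The right hand side is $\log\xi-G(\xi)$, where
$G(\xi)=\frac1{\sqrt\pi}\int_0^\infty\log(\xi^2+w^2)e^{-w^2}dw$. The value
$G(0)$ is \eqref{logmoment}, and by \cite[7.4.11]{AbSt}
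\[
G'(\xi)=\frac{2\xi}{\sqrt\pi}\int_0^\infty\frac{e^{-w^2}\,dw}{\xi^2+w^2}
=\sqrt\pi\,e^{\xi^2}\erfc(\xi).\qedhere
\]
\end{proof}

\begin{proposition}\label{p:split}
Let $m/N>0$ be a square. In the notation of Section~\ref{s:infinite}, as
$T\to\infty$,
\begin{multline*}
\Phi_T(X)=\frac12\int^{reg}_{c_X}f\,dz_X
+\frac{A_++A_-}{2\sqrt m}\big(\log T-\calF(2\sqrt{\pi mv})\big)\\
+2\pi\Big(\int_0^{\sqrt v}e^{4\pi mw^2}dw\Big)
\sum_\pm\sum_{n<0}a^+_{\ell_\pm}(n)e(nr_\pm)+o(1).
\end{multline*}
\end{proposition}

\begin{proof}
Let $T>c$. By \eqref{ypm}, the domain $D_{X,T}$ is
\[
|s|\le S(t):=\log(T/c)+\tfrac12\log(1+t^2).
\]
We integrate the three summands of $f=f_X+p_{\ell_+}(z_+)+p_{\ell_-}(z_-)$
over it against $\sqrt v\,e^{-4\pi mvt^2}ds\,dt$. For fixed $T$ each integral
converges absolutely, by \eqref{decay} and \eqref{bounds}.

We begin with $f_X$. By \eqref{decay}, the harmonic functions
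\[
\int_{-R}^Rf_X(s+s',t)\,ds'-(A_++A_-)R
\]
converge locally uniformly to $J(t)+(A_+-A_-)s$ as $R\to\infty$, with $J$ as
in Lemma~\ref{l:period}. Since $s$ is harmonic, so is $J$. Again by
\eqref{decay},
\[
\int_{-S(t)}^{S(t)}f_X(s,t)\,ds=J(t)+(A_++A_-)S(t)+O(e^{C|t|}/T).
\]
Now integrate over $t$. We use Lemma~\ref{l:mean} for $J$, and Lemma~\ref{l:F}
with $\xi=2\sqrt{\pi mv}$ and $w=\xi t$ for the logarithm in $S$. The result
is
\[
\frac1{2\sqrt m}\Big(J(0)+(A_++A_-)
\big(\log(T/c)-\calF(2\sqrt{\pi mv})\big)\Big)+O(1/T).
\]
By \eqref{J0} this gives the first line of the assertion.

For $p_{\ell_\pm}$ we use the coordinates $t$ and $y=y_\pm$. Then
$d\mu=dt\,dy/y$, and the domain is $c^2/(T(1+t^2))\le y\le T$. As
$p_{\ell_\pm}=O(y)$ for small $y$, replacing the lower limit by $0$ costs
$O(1/T)$. By \eqref{ypm}, the $n$-th term of $p_{\ell_\pm}$ then contributes
$a^+_{\ell_\pm}(n)e(nr_\pm)$ times
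\begin{multline*}
\sqrt v\int_0^T2\sinh(2\pi|n|y)\int_\R e(\pm nyt)\,e^{-4\pi mvt^2}dt\,
\frac{dy}y\\
=\frac1{\sqrt m}\int_0^T\sinh(2\pi|n|y)\,e^{-\pi n^2y^2/(4mv)}\frac{dy}y .
\end{multline*}
This converges as $T\to\infty$. After the substitution $|n|y=2\sqrt{mv}\,\xi$
the limit is
\begin{align*}
\int_0^\infty\frac{\sinh(4\pi\sqrt{mv}\,\xi)}{\sqrt m\,\xi}\,e^{-\pi\xi^2}d\xi
&=4\pi\int_0^{\sqrt v}\!\!\int_0^\infty
\cosh(4\pi\sqrt m\,w\xi)\,e^{-\pi\xi^2}d\xi\,dw\\
&=2\pi\int_0^{\sqrt v}e^{4\pi mw^2}dw .\qedhere
\end{align*}
\end{proof}

\subsection{The parabolic case}

\begin{proposition}\label{p:parabolic}
Suppose that $\ell$ meets $L+h$. As $T\to\infty$, the sum of $\Phi_T(X)$ over
the non-zero $X\in\ell\cap(L+h)$ is
\[
\frac{a_\ell^+(0)\,\eps_\ell}{2\sqrt N}\Big(2\log T-\log(4\pi N\beta_\ell^2v)
-\gamma-\psi(\kappa_\ell)-\psi(1-\kappa_\ell)\Big)+o(1).
\]
\end{proposition}

\begin{proof}
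Write $X=\lambda\beta_\ell u_\ell$ with $0\ne\lambda\in\Z+\kappa_\ell$, and
put $R=T/(\beta_\ell\sqrt{\pi Nv})$. We have $\G_X=\G_\ell$, and $\ell$ is the
only isotropic line orthogonal to $X$. So \eqref{XXz} and \eqref{horo} give
\[
\Phi_T(X)=\alpha_\ell a_\ell^+(0)\sqrt v
\int_0^Te^{-\pi Nv\beta_\ell^2\lambda^2/y^2}\frac{dy}{y^2}
=\frac{a_\ell^+(0)\,\eps_\ell}{\sqrt{\pi N}\,|\lambda|}
\int_{|\lambda|/R}^\infty e^{-w^2}dw .
\]
The sum over $\lambda$ is therefore
\[
\frac{a_\ell^+(0)\,\eps_\ell}{\sqrt{\pi N}}
\int_0^\infty e^{-w^2}\sum_{0<|\lambda|\le Rw}\frac1{|\lambda|}\,dw .
\]
For all $Y>0$ we have
\[
\sum_{0<|\lambda|\le Y}\frac1{|\lambda|}
=2\log Y-\psi(\kappa_\ell)-\psi(1-\kappa_\ell)+O(Y^{-1/2}).
\]
For $Y\ge1$ this follows from the usual asymptotics of harmonic sums, and for
$Y\le1$ it is trivial. Insert it with $Y=Rw$ and apply \eqref{logmoment}. The
total error is $O(R^{-1/2})$.
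\end{proof}

\section{The Fourier expansion of the lift}\label{s:Fourier}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We show that $I_h=\pi H_h$ by inserting the orbital integrals into
Proposition~\ref{p:unfold}. If $m/N$ is not a square, then $B(m,h)=0$, and the
coefficients of index $m$ agree by \eqref{elliptic} and \eqref{closed}. If
$m/N>0$ is a square, we sum Proposition~\ref{p:split} over $\G\bs L_{m,h}$. By
Lemma~\ref{l:count} the terms with $\log T$ cancel, and
\[
I_{m,h}(v)=\pi\tr_{m,h}(f)
+2\pi\tr^c_{m,h}(f)\int_0^{\sqrt v}e^{4\pi mw^2}dw
-B(m,h)\calF(2\sqrt{\pi mv}),
\]
as required. Finally let $m=0$. The zero vector occurs only for $h=0$, and
$\Phi_T(0)=\sqrt v\int_{M_T}f\,d\mu$ tends to $-2\pi\sqrt v\,\tr_{0,0}(f)$.
Since $\G_\ell$ fixes $\ell$ pointwise, the other orbits in $L_{0,h}$ are
represented exactly once by the non-zero $X\in\ell\cap(L+h)$, with
$\ell\in\G\bs\Iso(V)$. By Proposition~\ref{p:parabolic} they give
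$B(0,h)\log T+o(1)$ and the remaining terms of index $0$ in $\pi H_h$. Thus
$I_h=\pi H_h$, and $H\in A_{1/2,L}$ by \eqref{modular}.

We turn to convergence and growth. The Fourier series of the smooth function
$I_h$ converges absolutely. The terms with $\tr^c$ are finite in number by
Lemma~\ref{l:count}. The series with $\calF$ converges absolutely, because
$B(m,h)$ is bounded and $|\calF|$ decreases by Lemma~\ref{l:F}. Hence the two
series of traces converge absolutely as well. In these three infinite series
the absolute value of each term is non-increasing in $v$. (For $m<0$, recall
that $e^{\xi^2}\erfc(\xi)$ decreases.) So they are bounded for $v\ge1$. The
finitely many other terms are $O(e^{Cv})$.

Since $H_h$ is smooth, we may apply $\Delta_\tau$ term by term. For a function
$\phi$ of $v$ we have
\[
\Delta_\tau\big(\phi(v)e(m\tau)\big)
=-v^{3/2}e^{4\pi mv}\big(\sqrt v\,e^{-4\pi mv}\phi'(v)\big)'\,e(m\tau).
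\]
For the terms in the first two lines of $H_h$, the function
$\sqrt v\,e^{-4\pi mv}\phi'$ is constant. For $\phi=\calF(2\sqrt{\pi mv})$
with $m>0$, and for $\phi=\frac12\log v$ with $m=0$, it equals
\[
\frac{e^{-4\pi mv}}{2\sqrt v}-\pi\sqrt m\,\erfc(2\sqrt{\pi mv}),
\]
whose derivative is $-\frac14v^{-3/2}e^{-4\pi mv}$. In these cases
$\Delta_\tau(\phi(v)e(m\tau))=\frac14e(m\tau)$. This gives
$\Delta_\tau H_h=-\vartheta_h/4\pi$, which is \eqref{Laplace}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AbSt} M. Abramowitz and I. Stegun, \emph{Handbook of Mathematical
Functions}, Dover, New York, 1965.

\bibitem{AAS} S. Ahlgren, N. Andersen and D. Samart, \emph{A polyharmonic
Maass form of depth $3/2$ for $\SL_2(\Z)$}, arXiv:1707.06117.

\bibitem{ANS} C. Alfes-Neumann and M. Schwagenscheidt, \emph{Shintani theta
lifts of harmonic Maass forms}, arXiv:1712.04491.

\bibitem{An} N. Andersen, \emph{Periods of the $j$-function along infinite
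geodesics and mock modular forms}, Bull. Lond. Math. Soc. \textbf{47} (2015),
407--415; arXiv:1410.7337.

\bibitem{Bo} R. Borcherds, \emph{Automorphic forms with singularities on
Grassmannians}, Invent. Math. \textbf{132} (1998), 491--562.

\bibitem{BF} J. H. Bruinier and J. Funke, \emph{Traces of CM values of modular
functions}, J. Reine Angew. Math. \textbf{594} (2006), 1--33.

\bibitem{BFI} J. H. Bruinier, J. Funke and \"O. Imamo\u{g}lu,
\emph{Regularized theta liftings and periods of modular functions}, J. Reine
Angew. Math. \textbf{703} (2015), 43--93; arXiv:1112.3444.

\bibitem{DIT} W. Duke, \"O. Imamo\u{g}lu and \'A. T\'oth, \emph{Cycle
integrals of the $j$-function and mock modular forms}, Ann. of Math. (2)
\textbf{173} (2011), 947--981.

\bibitem{EZ} M. Eichler and D. Zagier, \emph{The Theory of Jacobi Forms},
Progr. Math. \textbf{55}, Birkh\"auser, Boston, 1985.

\bibitem{Fu} J. Funke, \emph{Heegner divisors and nonholomorphic modular
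forms}, Compositio Math. \textbf{133} (2002), 289--321.

\bibitem{KS} S. Katok and P. Sarnak, \emph{Heegner points, cycles and Maass
forms}, Israel J. Math. \textbf{84} (1993), 193--227.

\bibitem{LZ} Y. Li and S. Zemel, \emph{Shintani lifts of nearly holomorphic
modular forms}, arXiv:2012.08280.

\bibitem{Maass} H. Maass, \emph{\"Uber die r\"aumliche Verteilung der Punkte
in Gittern mit indefiniter Metrik}, Math. Ann. \textbf{138} (1959), 287--315.

\bibitem{ZagierRS} D. Zagier, \emph{The Rankin--Selberg method for automorphic
functions which are not of rapid decay}, J. Fac. Sci. Univ. Tokyo Sect. IA
Math. \textbf{28} (1981), 415--437.

\bibitem{ZagierTr} D. Zagier, \emph{Traces of singular moduli}, in: Motives,
Polylogarithms and Hodge Theory, Part I, International Press, 2002, 211--244.

\end{thebibliography}

\end{document}
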